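\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Canonical heights of reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider projective space together with the mirrors of a finite reflection group, taken with equal weights. We find the best constant in the corresponding weighted Moser--Trudinger inequality and in its counterpart for negative curvature. For Weyl groups this gives the height of the pair with respect to its K\"ahler--Einstein metric. The answer is a finite sum of derivatives of the Hurwitz zeta function, determined by the exponents of the parabolic subgroups. It holds in every dimension and for every weight for which the pair is klt, for all finite irreducible Coxeter groups and all irreducible well-generated groups with reflections of order two. The proof is based on restriction to intersections of mirrors.
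\end{abstract}

\maketitle

\section{Introduction}

The height of an arithmetic variety is the top self-intersection number of a metrized line bundle \cite{BGS}. It depends on the metric, but for the log canonical bundle and its dual there is a preferred choice, namely the K\"ahler--Einstein metric whose associated measure has mass one. The resulting \emph{canonical height} was studied by Andreasson and Berman \cite{AB1,AB2} as a counterpart of the Faltings height of an abelian variety.

Canonical heights are hard to compute. For toric varieties heights reduce to integrals over polytopes \cite{BPS,AB1}, and for flag varieties they are accessible through representation theory \cite{KK}. For Shimura varieties they are expected to be given by logarithmic derivatives of $L$-functions \cite{MR}, and this is known in important cases, see \cite{BH}. Andreasson and Berman found the canonical height of the projective line with three points of arbitrary weights \cite{AB2}. Their answer involves the derivative of the Hurwitz zeta function at $-1$, and it is related to the three-point function of Liouville theory \cite{ZZ}. We are not aware of a published formula of this kind for a non-toric pair of dimension greater than one with continuously varying weights.

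The problem has a purely analytic form. Let $W$ be an irreducible reflection group in a Hermitian space $V$ of dimension $n\geq2$, with Coxeter number $h$. Let $\A\subset V^*$ contain one covector of norm one for each mirror. We give each mirror the weight $2\kappa/h$, so that the pair is log Fano for $\kappa<1$ and of log general type for $\kappa>1$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $\theta=dd^c\log|x|^2$ be the Fubini--Study form on $\PP(V)$. For a continuous $\theta$-plurisubharmonic function $v$ define
\begin{equation}\label{ding}
\begin{gathered}
\mathcal D_\kappa(v)=\log\int_{\PP(V)}e^{-n(1-\kappa)v}\prod_{\alpha\in\A}|\alpha|^{-4\kappa/h}\,\theta^{n-1}+(1-\kappa)E(v),\\
E(v)=\sum_{j=0}^{n-1}\int_{\PP(V)}v\,(\theta+dd^cv)^j\wedge\theta^{n-1-j}.
\end{gathered}
\end{equation}
Here, and in all integrals over projective spaces, covectors are evaluated on unit vectors. Let $D_W(\kappa)$ be the supremum of $\mathcal D_\kappa$ if $\kappa\leq1$ and its infimum if $\kappa\geq1$. For $\kappa<1$ this is the best constant in a weighted Moser--Trudinger inequality. The equality $D_W(0)=0$ is due to Onofri \cite{On} for $n=2$ and to Ding and Tian \cite{DT} in general. The canonical height differs from $\pm\frac12D_W(\kappa)$ by an elementary affine function of $\kappa$.

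The K\"ahler--Einstein metrics of these pairs come from the flat connection of Dunkl \cite{Du}. Couwenberg, Heckman and Looijenga showed that it defines Fubini--Study, flat and complex hyperbolic metrics with cone singularities along the mirrors, and that these structures pass to intersections of mirrors \cite{CHL}. Closure under restriction is also a basic property of the related $\vee$-systems \cite{FV}, see \cite{dBPV} for their link with the flat case $\kappa=1$. In type $A$, recursion over the strata is familiar from the computation of volumes \cite{Mc}.

In this paper we compute $D_W(\kappa)$ on the whole interval where the weight in \eqref{ding} is integrable. We assume that $W$ is generated by $n$ reflections and that all its reflections have order two. Thus $W$ is a finite irreducible Coxeter group, a group $G(e,e,n)$, or one of $G_{24},G_{27},G_{29},G_{33},G_{34}$. Unequal weights and other complex reflection groups are not treated. We show that
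\[
D_W(\kappa)=\Phi(\kappa)-\Phi(0)+\kappa\Big(n\sum_{j=1}^{n-1}\frac1j-\Phi'(0)\Big),
\]
where $\Phi$ is the explicit sum \eqref{Phi} over intersections of mirrors. Its terms are integrals of polynomials against logarithms of Gamma functions.

In section \ref{s2} we describe the flat Hermitian form of the Dunkl connection near an intersection of mirrors. In section \ref{s3} we show that its determinant is a product of Gamma functions. Here we use Okubo systems on the orbit space, whose relation with well-generated groups was developed by Kato, Mano and Sekiguchi \cite{KMS}.

In section \ref{s4} we restrict the K\"ahler--Einstein potential to all intersections of mirrors and find the Monge--Amp\`ere equations of the restrictions. In section \ref{s5} we differentiate these equations in $\kappa$. This gives a recursion similar to Schl\"afli's formula, and its solution is the main result, Theorem \ref{main}. We deduce the expression through the Hurwitz zeta function and the formula for heights. Section \ref{s6} contains the groups of ranks two and three.

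\section{Dunkl connection and flat Hermitian forms}\label{s2}

Let $d_1\leq\dots\leq d_{n-1}<d_n=h$ be the degrees of $W$, and let $m_j=d_j-1$ be its exponents. There are $nh/2$ mirrors. We refer to \cite[Chapter 6]{OT} and \cite[Section 2]{Be} for facts about reflection groups. For $\alpha\in\A$ let $\alpha^\vee$ be the unit normal to its mirror with $\alpha(\alpha^\vee)=1$, and let $P_\alpha=\alpha^\vee\otimes\alpha$ be the orthogonal projector onto $\C\alpha^\vee$. We write $|\alpha|_U$ for the norm of the restriction of $\alpha$ to a subspace $U$.

A \emph{flat} is an intersection $X$ of mirrors, where $X=V$ is allowed. Let $\A_X$ be the set of $\alpha\in\A$ vanishing on $X$, and let $X^\circ$ be the complement in $X$ of the other mirrors. The pointwise stabilizer of $X$ is a product $W_X=\prod_iW_i$ of irreducible groups, and there is an orthogonal decomposition $V=X\oplus\bigoplus_iV_i$ with $W_i$ acting on $V_i$. Each $W_i$ is again of the kind considered here, possibly of rank one \cite[Lemma 2.7]{Be}. Denote its rank by $n_i$, its Coxeter number by $h_i$, and the projector onto $V_i$ by $\pi_i$. By Schur's lemma,
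\begin{equation}\label{schur}
2\sum_{\alpha\in\A}P_\alpha=h\,\mathrm{Id},\qquad 2\sum_{\alpha\in\A_X}P_\alpha=\sum_ih_i\pi_i .
\end{equation}
Let $h'$ be the largest of the numbers $h_i$ over all flats $X\neq0$. Then $h'<h$ by \eqref{schur} and irreducibility. We use the parameters
\[
\mu\in J=[0,1/h'),\qquad \kappa=h\mu,\qquad s=1-\kappa .
\]
For $\kappa\geq h/h'$ the weight in \eqref{ding} is not integrable near a flat whose stabilizer is irreducible with Coxeter number $h'$. Its integrability for $\mu\in J$ will follow from Proposition \ref{MA}.

The Dunkl connection on the tangent bundle of $V^\circ$ is
\[
\nabla=d-\mu\Omega,\qquad \Omega=2\sum_{\alpha\in\A}P_\alpha\frac{d\alpha}{\alpha}.
\]
It is flat, torsion-free and $W$-invariant. By \eqref{schur} the Euler field $x$ satisfies $\nabla_vx=sv$. Along rays, flat vector fields are homogeneous of degree $\kappa$ and flat covector fields of degree $-\kappa$.

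By \cite[Theorem 3.14]{CHL} there is a family $\tilde g$ of non-zero $W$-invariant flat Hermitian forms on $V^\circ$ which is real-analytic in $\mu$ and equals the given inner product at $\mu=0$. For small $\mu$ such a form is unique up to a scalar. Indeed, this holds at $\mu=0$, and the dimension of the space of invariant forms is upper semicontinuous.

Fix a flat $X\neq0$ and write points of $V$ as $y+\sum x_i$ with $y\in X$, $x_i\in V_i$. Then $\Omega=\sum\Omega_i+\Omega'$, where $\Omega_i$ is the form associated with $W_i$ and $\Omega'$ is holomorphic near $X^\circ$. Let $\Omega'_X$ be the restriction of $\Omega'$ to $X$, pulled back to $V$ by the orthogonal projection. Its values commute with $W_X$. Hence they preserve $X$, and on $V_i$ they are given by the scalar form
\begin{equation}\label{scalar}
\frac{2}{n_i}\sum_{\alpha\notin\A_X}|\alpha|_{V_i}^2\,d\log\alpha(y).
\end{equation}
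The next lemma is a version with parameters of the local decomposition in \cite[Section 2]{CHL}.

\begin{lemma}\label{gauge}
Near any point of $X^\circ$ there is a holomorphic $W_X$-equivariant function $\Psi$ with values in $GL(V)$, analytic in $\mu\in J$, such that $\Psi|_X=\mathrm{Id}$ and
\[
\Psi^{-1}\circ\nabla\circ\Psi=d-\mu\Big(\sum_i\Omega_i+\Omega'_X\Big).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\sum x_i$ be the Euler field of $X^\perp$, and put $N=\sum h_i\pi_i$. Then $\Omega(\varepsilon)=N+\Omega'(\varepsilon)$, and $\Omega'(\varepsilon)$ vanishes on $X$. The eigenvalues of $\mu\operatorname{ad}N$ have modulus less than one. Therefore the Fuchsian equation
\[
\partial_\varepsilon\Psi=\mu[N,\Psi]+\mu\,\Omega'(\varepsilon)\Psi,\qquad \Psi|_X=\mathrm{Id},
\]
has a unique holomorphic solution. It is analytic in $\mu$, and it is equivariant by uniqueness.

The transformed connection $d-\Theta$ has $\Theta(\varepsilon)=\mu N$, so flatness gives $\mathcal L_\varepsilon\Theta=\mu[N,\Theta]$. Expand $\Theta$ into components homogeneous with respect to $\varepsilon$. Their degrees are non-negative integers. A component of degree $j\geq1$ is an eigenvector of $\mu\operatorname{ad}N$ with eigenvalue $j$, so it is zero. The component of degree zero is $\mu(\sum\Omega_i+\Omega'_X)$.
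\end{proof}

We now normalize the forms by induction on the rank. In rank one we take $g_W=|\alpha|^{-4\mu}|d\alpha|^2$. Define
\[
f_i(y)=\prod_{\alpha\notin\A_X}|\alpha(y)|^{-4\mu|\alpha|^2_{V_i}/n_i}.
\]

\begin{proposition}\label{split}
There is a rescaling $g=g_W$ of $\tilde g$, analytic in $\mu\in J$ and equal to the given inner product at $\mu=0$, such that for every flat $X\neq0$
\begin{equation}\label{blocks}
\Psi^*g=g_X(y)\oplus\bigoplus_if_i(y)\,g_{W_i}(x_i)
\end{equation}
near $X^\circ$. Here $g_X$ is a Hermitian form on the tangent bundle of $X^\circ$ which is flat for $d-\mu\Omega'_X$.
\end{proposition}

\begin{proof}
Let $\mu>0$ be small. The form $\Psi^*\tilde g$ is flat for the connection of Lemma \ref{gauge}. It is preserved by the holonomy $\exp(2\pi\sqrt{-1}\,\mu h_i\pi_i)$ of the rotation of each $x_i$, so it is block diagonal. For fixed $y$ its block on $V_i$ is a $W_i$-invariant flat form, hence a multiple of $g_{W_i}$. The dependence on $y$ is determined by \eqref{scalar}. Thus \eqref{blocks} holds for $\tilde g$ with $f_i$ replaced by $\nu_{X,i}f_i$, where $\nu_{X,i}$ depends on $\mu$ only. By analyticity this holds on all of $J$.

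If $X$ is the mirror of $\alpha$ we denote this constant by $\nu_\alpha$. It is the limit of
\begin{equation}\label{limit}
\tilde g(\alpha^\vee,\alpha^\vee)\prod_{\beta\in\A}|\beta(x)|^{4\mu|\beta(\alpha^\vee)|^2}
\end{equation}
at generic points of the mirror. For $g_{W_i}$ the analogous limits equal $1$.

Now let $X\neq0$ be any flat and let $\alpha^\vee\in V_i$. On the mirror of $\alpha$ the function $\Psi$ commutes with the corresponding reflection. So there it multiplies $\alpha^\vee$ by a scalar function, which equals $1$ on $X$. Compute the limit of \eqref{limit} from the decomposition for $X$, and then let the point of the mirror tend to $y\in X^\circ$. We get
\[
\nu_\alpha=\nu_{X,i}\,f_i(y)\prod_{\beta\notin\A_X}|\beta(y)|^{4\mu|\beta(\alpha^\vee)|^2}=\nu_{X,i}.
\]
The last equality holds because $\sum_{\beta\notin\A_X}\log|\beta(y)|\,P_\beta$ commutes with $W_X$ and is therefore scalar on $V_i$.

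Let us show that $\nu_\alpha$ does not depend on $\alpha$. If $n=2$ then $W$ is dihedral. The dihedral group of twice the order preserves $\nabla$ and permutes the mirrors transitively. For small $\mu$ it preserves $\tilde g$, by uniqueness and positivity, and the claim follows. If $n\geq3$ then two non-orthogonal mirrors intersect in a flat $X\neq 0$ with irreducible stabilizer, so their constants are both equal to $\nu_{X,1}$. The claim follows since $W$ is irreducible.

It remains to check that the common value $\nu$ does not vanish, and then to put $g=\tilde g/\nu$. We have $\nu(0)=1$. Suppose that $\nu(\mu)=0$ for some $\mu>0$. The covectors annihilating the radical of $\tilde g$ form a non-zero local system. Near a generic point of a mirror they vanish on the normal block of \eqref{blocks}, so they extend holomorphically across the mirror. Since meridians normally generate $\pi_1(V^\circ)$, they are single-valued, and by Hartogs' theorem they are holomorphic on $V$. This is impossible, as they are homogeneous of degree $-\kappa<0$.
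\end{proof}

\section{Determinant of the flat form}\label{s3}

Taking the trace of $\Omega$ we see that, in an orthonormal basis,
\[
\det g=c_W(\mu)\prod_{\alpha\in\A}|\alpha|^{-4\mu}
\]
for an analytic function $c_W$ with $c_W(0)=1$. In this section we find $c_W$. We write $F_1\approx F_2$ if $F_1/F_2=pe^{q\mu}$ for some constants $p>0$ and $q\in\mathbb R$.

Let $t_1,\dots,t_n$ be basic invariants of degrees $d_1,\dots,d_n$, and put $\partial_j=\partial/\partial t_j$. By \cite[Theorem 2.4]{Be} the module of invariant polynomial vector fields has a homogeneous basis
\begin{equation}\label{xi}
\xi_i=t_n\partial_i-\sum_jT_{ij}\partial_j,\qquad T_{ij}\in\C[t_1,\dots,t_{n-1}],\quad\deg T_{ij}=h+d_j-d_i>0 .
\end{equation}
These fields are tangent to the mirrors, and their determinant on $V$ is a non-zero multiple of $\prod\alpha$. The polynomial $\det(t_n-T)$ is a reduced equation of the discriminant.

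\begin{lemma}\label{okubo}
Let $\zeta$ be a flat covector field. Then $Z=(\zeta(\partial_1),\dots,\zeta(\partial_n))^T$ satisfies
\begin{equation}\label{oksys}
(t_n-T)\,\partial_nZ=AZ,
\end{equation}
where the matrix $A$ does not depend on $t_n$ and has eigenvalues $\sigma_j=-\mu-m_j/h$.
\end{lemma}

\begin{proof}
Since $\xi_i$ is tangent to the mirrors, $\nabla\xi_i$ is an invariant polynomial field of endomorphisms. Hence $dt_j\circ\nabla\xi_i$ is an invariant polynomial one-form, and by Solomon's theorem it is a combination of $dt_1,\dots,dt_n$ with invariant polynomial coefficients. Thus $\nabla_{\partial_n}\xi_i=\sum_jC_{ij}\partial_j$, where $C_{ij}$ is an invariant polynomial of degree $d_j-d_i<h$. In particular it does not depend on $t_n$. The identity $\partial_n\zeta(\xi_i)=\zeta(\nabla_{\partial_n}\xi_i)$ gives \eqref{oksys} with $A=C-1$.

The coefficients of the characteristic polynomial of $A$ have degree zero, so we can compute them on the line $t_1=\dots=t_{n-1}=0$. There $T=0$ and $x=t_n^{1/h}x_0$ with $x_0\in V^\circ$. By homogeneity $\zeta(\partial_j)$ is a constant multiple of $t_n^{\sigma_j}$, and these constants are arbitrary. So $A$ is diagonal on this line, with entries $\sigma_j$.
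\end{proof}

We recall Okubo's determinant formula \cite{Ok}, see also \cite{Ko}. Consider a system $(t-T)Z'=AZ$ with $T=\operatorname{diag}(u_1,\dots,u_n)$ and distinct $u_j$. Suppose that the diagonal entries $a_j$ and the eigenvalues $\sigma_j$ of $A$ are real and not integers. Let $Z_j$ be the solution $(t-u_j)^{a_j}(e_j+O(t-u_j))$, where $e_j$ is the $j$th basis vector. Continue these solutions to a base point along non-crossing paths. Then
\begin{equation}\label{okdet}
|\det(Z_1,\dots,Z_n)|=\prod_{j=1}^n\left|\frac{\Gamma(1+a_j)}{\Gamma(1+\sigma_j)}\right|\,|t-u_j|^{a_j}.
\end{equation}

Put $\gamma(z)=\Gamma(z)/\Gamma(1-z)$.

\begin{proposition}\label{gamma}
We have
\[
c_W(\mu)\approx\prod_{j=1}^n\frac{\gamma(m_j/h+\mu)}{\gamma(1/2+\mu)}.
\]
\end{proposition}

\begin{proof}
By analyticity we may assume that $\mu>0$ is small, so that $g$ is positive definite. Fix generic $t_1,\dots,t_{n-1}$ and write $t=t_n$. The eigenvalues $u_j$ of $T$ are then distinct. We diagonalize $T$ by a change of basis, which does not depend on $\mu$. The form dual to $g$ gives a monodromy invariant inner product $\langle\cdot,\cdot\rangle$ on the solutions of \eqref{oksys}.

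The point $u_j$ corresponds to a generic point $y$ of a mirror $\alpha=0$, and $t-u_j$ vanishes like $\alpha^2$. By Lemma \ref{gauge}, the flat covectors of the tangential block give $n-1$ holomorphic solutions. The normal block gives the flat covector
\[
\zeta=\chi\,\alpha^{-2\mu}\,d\alpha\circ\Psi^{-1},
\]
where $\chi$ is a function on the mirror. The fields $\partial_l$ have at most simple poles along the mirror, in the direction $\alpha^\vee$. Hence the corresponding solution has leading term $\chi(y)\alpha^{-2\mu-1}$ times a non-zero vector independent of $\mu$. It follows that $a_j=a:=-\frac12-\mu$, and that the normalization of $Z_j$ means $|\chi(y)|\approx1$. By \eqref{blocks},
\[
\langle Z_j,Z_j\rangle=|\chi(y)|^2/f_1(y)\approx1 .
\]

We compute the Gram determinant $\mathcal G$ of $Z_1,\dots,Z_n$ in two ways. Evaluating at the base point and using \eqref{okdet} we get
\[
\mathcal G\approx c_W^{-1}\prod_j\frac{\Gamma(1+a)^2}{\Gamma(1+\sigma_j)^2}.
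\]
On the other hand, the monodromy around $u_j$ is the unitary reflection
\[
r_j=1+Z_j\otimes l_j,\qquad l_j=(e^{2\pi ia}-1)\frac{\langle\,\cdot\,,Z_j\rangle}{\langle Z_j,Z_j\rangle}.
\]
With a suitable numbering, $r_1\cdots r_n$ is the monodromy along a large circle and has eigenvalues $e^{2\pi i\sigma_j}$. We have
\[
r_1\cdots r_n-1=\sum_j(r_1\cdots r_{j-1}Z_j)\otimes l_j,
\]
and the vectors $r_1\cdots r_{j-1}Z_j$ are obtained from the $Z_j$ by a unitriangular transformation. Therefore $\det(r_1\cdots r_n-1)=\det(l_j(Z_k))$, which gives
\[
\mathcal G\approx\prod_j\left|\frac{\sin\pi\sigma_j}{\sin\pi a}\right| .
\]
We compare the two expressions using $\Gamma(1-z)^2\sin\pi z=\pi/\gamma(z)$ with $z=-a$ and $z=-\sigma_j$, and the statement follows.
\end{proof}

In particular, $c_W>0$ for $\kappa<1$, and $c_W$ has a simple zero at $\kappa=1$. Applying this to the groups $W_i$ we see that all the forms $g_{W_i}$ in \eqref{blocks} are positive definite for $\mu\in J$.

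Let $Y\subset X$ be flats with $\dim Y=\dim X-1$. Define
\[
a_{XY}=\frac2h\sum_{\alpha\in\A_Y\setminus\A_X}|\alpha|_X^2 .
\]
It follows from \eqref{schur} that
\begin{equation}\label{sumA}
\sum_Ya_{XY}=\dim X,\qquad a_{XY}\leq h'/h\quad\text{if }Y\neq0 .
\end{equation}

\begin{lemma}\label{nozero}
The only zero of $c_W$ in $J$ is at $\kappa=1$.
\end{lemma}

\begin{proof}
Suppose that $g$ is degenerate for some $1<\kappa<h/h'$. Near each flat the radical lies in the first block of \eqref{blocks}. As in the proof of Proposition \ref{split}, a non-zero flat section $\xi$ of the radical extends to a polynomial vector field on $V$. It has degree $\kappa$ and is tangent to all mirrors.

Take a two-dimensional flat $X$. By Lemma \ref{gauge}, $\xi|_X$ is a non-zero flat vector field on $X^\circ$. By \eqref{sumA}, $X$ contains at least $2h/h'>\kappa+1$ one-dimensional flats. The binary form $\det(y,\xi(y))$ has degree $\kappa+1$ and vanishes on all of them, so it is zero. Hence $\xi(y)=f(y)y$ on $X^\circ$. Flatness now gives $df(v)\,y+sfv=0$ for all $v\in X$, which is impossible since $s\neq0$.
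\end{proof}

\begin{proposition}\label{detX}
For every flat $X\neq0$ we have
\[
\det g_X=c_X\prod_{\alpha\notin\A_X}|\alpha(y)|^{-4\mu|\alpha|_X^2},\qquad c_X=\frac{c_W}{\prod_ic_{W_i}} .
\]
The function $c_X/s$ is analytic and positive on $J$.
\end{proposition}

\begin{proof}
Take determinants in \eqref{blocks}, cancel $\prod_{\alpha\in\A_X}|\alpha|^{-4\mu}$, and let all $x_i$ tend to zero. The formula follows since $\Psi|_X=\mathrm{Id}$ and $|\alpha|_X^2+\sum_i|\alpha|_{V_i}^2=1$. Positivity follows from Proposition \ref{gamma} and Lemma \ref{nozero}.
\end{proof}

\section{Restriction of K\"ahler--Einstein potentials}\label{s4}

In this section we construct a single family of potentials which solves a Monge--Amp\`ere equation on every flat. We call a family of functions depending on $\mu\in J$ \emph{regular} if it is continuous in all variables together with all its derivatives in $\mu$.

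\begin{lemma}\label{cont}
Let $\xi,\xi'$ be polynomial vector fields tangent to all mirrors. Then $g(\xi,\xi')$ extends to a regular family on $V\setminus\{0\}$. Its value at $y\in X^\circ$ is $g_X(\xi(y),\xi'(y))$.
\end{lemma}

\begin{proof}
We use induction on the rank, the case of rank one being clear. Consider a neighbourhood of $y\in X^\circ$. Since $\Psi$ is equivariant, the $V_i$-component of $\Psi^{-1}\xi$ is tangent to the mirrors of $W_i$. By Cramer's rule it is a combination of the fields \eqref{xi} for $W_i$, with coefficients holomorphic in $x$ and analytic in $\mu$. The same is true for $\xi'$.

By induction, the $g_{W_i}$-product of two of the fields \eqref{xi} is regular on $V_i\setminus\{0\}$. It is homogeneous of real degree at least $2-2\mu h_i>0$, so it extends by zero to a regular family on $V_i$. The statement follows from \eqref{blocks}.
\end{proof}

Let $Q(x)=g(x,x)$. By Lemma \ref{cont} this is a regular family on $V\setminus\{0\}$, and $Q(tx)=|t|^{2s}Q(x)$. By \eqref{schur} the Euler field of $X$ satisfies $\nabla_vy=sv$ for the connection $d-\mu\Omega'_X$. Hence on $X^\circ$
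\begin{equation}\label{dQ}
Q(y)=g_X(y,y),\qquad\partial_vQ=s\,g_X(v,y),\qquad\partial_v\bar\partial_wQ=s^2g_X(v,w).
\end{equation}

\begin{lemma}\label{pos}
The family $R=Q/s$ is regular and positive on $V\setminus\{0\}$. At $\kappa=1$ it is a constant $R_1$.
\end{lemma}

\begin{proof}
At $\kappa=1$ the function $Q$ is constant by \eqref{dQ}. On a one-dimensional flat $L$ it is a positive multiple of $c_L$, which vanishes at $\kappa=1$. So $R$ is regular. At $\kappa=1$ it is pluriharmonic on $V^\circ$ by \eqref{dQ}, and it descends to a continuous function on $\PP(V)$. Hence it is a constant, which is positive since $c_L/s>0$.

Suppose that $R$ is not always positive, and take a value of $\kappa$ nearest to $1$ for which it has a zero. Then $s\neq0$ and $R\geq0$. A zero $y\in X^\circ$ is therefore a critical point of $Q|_X$. By \eqref{dQ} the vector $y$ lies in the radical of $g_X$, contrary to Proposition \ref{detX}.
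\end{proof}

It follows that
\[
u=u_\kappa=\frac1s\log\frac{R}{R_1}-\log|x|^2
\]
is a regular family of functions on $\PP(V)$, including at $s=0$. Put $\omega=\theta+dd^cu$. For flats $Y\subset X$ with $\dim Y=\dim X-1$, let $\beta_Y\in X^*$ be a covector of norm one with kernel $Y$.

\begin{proposition}\label{MA}
The function $u$ is $\theta$-plurisubharmonic. For $\kappa\neq1$ and every flat $X$ of dimension $k\geq1$, its restriction to $\PP(X)$ satisfies
\begin{equation}\label{MAeq}
\omega^{k-1}=e^{b_X-ksu}\prod_Y|\beta_Y|^{-2\kappa a_{XY}}\,\theta^{k-1},
\end{equation}
where $b_X$ is the analytic function
\[
b_X=\log(c_X/s)-k\log R_1-2\mu\sum_{\alpha\notin\A_X}|\alpha|_X^2\log|\alpha|_X^2 .
\]
\end{proposition}

\begin{proof}
Let $s\neq0$. By \eqref{dQ} the complex Hessian of $s^{-1}\log R$ on $X^\circ$ is the form
\begin{equation}\label{hess}
v\mapsto g_X(v',v')/R,
\end{equation}
where $v'$ is the component of $v$ which is $g_X$-orthogonal to $y$.

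Take $X=V$. For $\kappa<1$ the form $g$ is positive definite. Its determinant has a simple zero at $\kappa=1$ and no other zeros, so for $\kappa>1$ it has exactly one negative direction. In that case $g(x,x)=sR<0$. Thus \eqref{hess} is non-negative in both cases. Since $u$ is continuous, it is $\theta$-plurisubharmonic on all of $\PP(V)$. The case $s=0$ follows by uniform convergence.

Let $y\in X^\circ$ be a unit vector. The determinant of \eqref{hess} on $X/\C y$ is
\[
R^{1-k}\det g_X/Q=R^{-k}\det g_X/s,
\]
and $R=R_1e^{su}$ at $y$. We substitute Proposition \ref{detX} and use $|\alpha(y)|=|\alpha|_X|\beta_Y(y)|$ for $\alpha\in\A_Y\setminus\A_X$. This gives \eqref{MAeq} on $\PP(X^\circ)$. It holds on $\PP(X)$ because the Monge--Amp\`ere measure of a bounded potential does not charge hyperplanes.
\end{proof}

For $X=V$, equation \eqref{MAeq} is the K\"ahler--Einstein equation of the pair. Both sides of \eqref{MAeq} have mass one, so the weights are integrable for all $\mu\in J$.

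\section{Canonical heights}\label{s5}

For a flat $X$ of dimension $k\geq1$ put
\[
E_X=\sum_{j=0}^{k-1}\int_{\PP(X)}u\,\omega^j\wedge\theta^{k-1-j},
\]
and put $E_X=0$ for $X=0$. Let $\eta_k=1+\frac12+\dots+\frac1k$ and $\eta_0=0$. We use standard properties of Monge--Amp\`ere operators with continuous potentials \cite{GZ}. In particular, $E_X$ is continuously differentiable in $s$, and
\begin{equation}\label{dE}
\partial_sE_X=k\int_{\PP(X)}\partial_su\;\omega^{k-1}.
\end{equation}

\begin{proposition}\label{schlafli}
For every flat $X$ of dimension $k\geq1$,
\[
\partial_s(s^kE_X)=s^{k-1}\Big(\partial_sb_X-k\eta_{k-1}+\sum_Ya_{XY}E_Y\Big).
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $s\neq0$. On $\PP(X)$ we have
\[
dd^c\log|\beta_Y|^2=[\PP(Y)]-\theta,\qquad\int\log|\beta_Y|^2\,\theta^{k-1}=-\eta_{k-1}.
\]
We write $\omega^{k-1}-\theta^{k-1}=dd^cu\wedge\sum_{j=0}^{k-2}\omega^j\wedge\theta^{k-2-j}$ and integrate by parts. This gives
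\begin{equation}\label{PL}
\int_{\PP(X)}\big(\log|\beta_Y|^2-u\big)\,\omega^{k-1}=E_Y-E_X-\eta_{k-1},
\end{equation}
which is also true for $k=1$.

The integral of the right-hand side of \eqref{MAeq} equals one. We may differentiate it in $s$ under the integral sign, since $u$ is regular and the weight stays integrable when $\kappa$ is slightly increased. We obtain
\[
0=\partial_sb_X-k\int(u+s\,\partial_su)\,\omega^{k-1}+\sum_Ya_{XY}\int\log|\beta_Y|^2\,\omega^{k-1}.
\]
By \eqref{sumA}, \eqref{dE} and \eqref{PL} this becomes
\[
s\,\partial_sE_X=\partial_sb_X+\sum_Ya_{XY}E_Y-kE_X-k\eta_{k-1},
\]
as required.
\end{proof}

To solve this recursion we define
\[
\rho_X=\prod_i\Big(\frac{h_i}{h}\Big)^{n_i},
\]
where the product is over the components of $W_X$. The last identity in the next lemma is due to Chapuy and Douvropoulos \cite{CD}.

\begin{lemma}\label{flags}
Let $X$ have codimension $r$. The sum of the products $\prod_{j=1}^ra_{X_{j-1}X_j}$ over all chains of flats $V=X_0\supset X_1\supset\dots\supset X_r=X$ with $\operatorname{codim}X_j=j$ equals $r!\,\rho_X$. Moreover, $\sum_{\dim X=k}\rho_X=\binom nk$.
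\end{lemma}

\begin{proof}
By \eqref{schur}, $\rho_X$ is the determinant of $\frac2h\sum_{\alpha\in\A_X}P_\alpha$ on $X^\perp$. By the Cauchy--Binet formula, $r!\,\rho_X$ is $(2/h)^r$ times the sum of the Gram determinants of all ordered independent $r$-tuples $\alpha_1,\dots,\alpha_r\in\A_X$. Such a tuple defines a chain $X_j=X_{j-1}\cap\ker\alpha_j$, and its Gram determinant is $\prod_j|\alpha_j|^2_{X_{j-1}}$. This proves the first claim. The second follows from the first and \eqref{sumA}.
\end{proof}

Let $\ell(z)=\log|\Gamma(z)/\Gamma(1-z)|$. For a flat $X\neq0$ let $m_{i1},\dots,m_{in_i}$ be the exponents of $W_i$, and put
\begin{equation}\label{BX}
B_X(\kappa)=\sum_{j=1}^n\ell\Big(\frac{m_j}{h}+\frac\kappa h\Big)-\sum_i\sum_{j=1}^{n_i}\ell\Big(\frac{m_{ij}}{h_i}+\frac\kappa h\Big)-\log|1-\kappa| .
\end{equation}
The singularities at $\kappa=1$ cancel, and $B_X$ is analytic on $[0,h/h')$ by Lemma \ref{nozero}. Define
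\begin{equation}\label{Phi}
\Phi(\kappa)=(\kappa-1)\sum_{k=1}^n\ \sum_{\dim X=k}\rho_X\int_0^1(1-\tau)^{n-k}\tau^{k-1}B_X'\big(1+(\kappa-1)\tau\big)\,d\tau-B_V(\kappa).
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
Let $W$ be a finite irreducible reflection group of rank $n\geq2$ which is generated by $n$ reflections and has only reflections of order two. Let $0\leq\kappa<h/h'$. Then $u_\kappa$ maximizes the functional \eqref{ding} if $\kappa\leq1$ and minimizes it if $\kappa\geq1$. The extremal value is
\[
D_W(\kappa)=\Phi(\kappa)-\Phi(0)+\kappa\big(n\eta_{n-1}-\Phi'(0)\big).
\]
\end{theorem}

\begin{proof}
For $\kappa=1$ the functional is constant. Let $\kappa>1$. By \eqref{MAeq}, Jensen's inequality and concavity of $E$,
\[
\mathcal D_\kappa(v)-\mathcal D_\kappa(u)=\log\int e^{n(\kappa-1)(v-u)}\omega^{n-1}-(\kappa-1)\big(E(v)-E(u)\big)\geq0 .
\]
For rational $\kappa<1$ we use the fact that a K\"ahler--Einstein potential of a klt log Fano pair maximizes this functional \cite[Theorem 4.8]{BBEGZ}. The inequality $\mathcal D_\kappa(v)\leq\mathcal D_\kappa(u_\kappa)$ extends to real $\kappa$ by continuity. Thus $D_W(\kappa)=\mathcal D_\kappa(u_\kappa)$, and \eqref{MAeq} for $X=V$ gives
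\[
D_W=sE_V-b_V .
\]

The functions $s^{\dim X}E_X$ vanish at $s=0$. Let us regard $b_X$ as a function of $s$. We integrate the equations of Proposition \ref{schlafli} successively along chains of flats and apply Lemma \ref{flags}. We get
\[
s^nE_V=\sum_{k=1}^n\sum_{\dim X=k}\rho_X\int_0^s(s-t)^{n-k}t^{k-1}\big(b_X'(t)-k\eta_{k-1}\big)\,dt .
\]
Hence, up to an affine function of $s$, $D_W$ equals
\begin{equation}\label{operator}
s\sum_{k=1}^n\sum_{\dim X=k}\rho_X\int_0^1(1-\tau)^{n-k}\tau^{k-1}b_X'(s\tau)\,d\tau-b_V(s).
\end{equation}

Expression \eqref{operator} is linear in the collection $(b_X)$, and it is affine in $s$ when all $b_X$ are affine. If $b_X=(\dim X)F(s)$ for some function $F$, then it equals the constant $-nF(0)$. This follows from Lemma \ref{flags} and the identity $\sum_kk\binom nk(1-\tau)^{n-k}\tau^{k-1}=n$.

By Propositions \ref{gamma}, \ref{detX} and \ref{MA}, our function $b_X$ is the sum of $B_X$, the function $-(\dim X)\,\ell(\frac12+\mu)$, and an affine function. Therefore $D_W-\Phi$ is affine in $\kappa$.

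It remains to find $D_W(0)$ and $D_W'(0)$. At $\kappa=0$ we have $Q=|x|^2$, so $u_0$ is constant and $D_W(0)=0$. The first variation of $\mathcal D_0$ vanishes at constants, and $\mathcal D_\kappa$ does not change when a constant is added to its argument. Hence
\[
D_W'(0)=-\frac2h\sum_{\alpha\in\A}\int\log|\alpha|^2\,\theta^{n-1}=n\eta_{n-1}.\qedhere
\]
\end{proof}

Let $\zeta'(z,a)$ denote the derivative of the Hurwitz zeta function $\zeta(z,a)$ in $z$.

\begin{corollary}\label{hurwitz}
The function $D_W$ is real-analytic on $[0,h/h')$, including the point $\kappa=1$. Up to a polynomial, $(1-\kappa)^{n-1}D_W(\kappa)$ is a finite sum of terms
\[
p(\kappa)\,\zeta'(-j,c\pm\kappa/h),\qquad p\in\mathbb Q[\kappa],\quad c\in\mathbb Q,\quad0\leq j\leq n-1 .
\]
\end{corollary}

\begin{proof}
Analyticity follows from \eqref{Phi}. Let $I$ denote integration from $1$ to $\kappa$. For $j\geq0$ we have
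\[
(\kappa-1)\int_0^1(1-\tau)^jB_X'\big(1+(\kappa-1)\tau\big)\,d\tau=j!\,(\kappa-1)^{-j}\,I^j\big(B_X-B_X(1)\big),
\]
and \eqref{Phi} involves these integrals with $j\leq n-1$. Note that
\[
\ell\Big(\frac{m_n+\kappa}{h}\Big)-\log|1-\kappa|=\log\Gamma\Big(1-\frac sh\Big)-\log\Gamma\Big(1+\frac sh\Big)-\log h .
\]
So, up to a constant, $B_X$ is a signed sum of functions $\log\Gamma(c\pm\kappa/h)$ with positive arguments. Their iterated primitives are given by
\[
L_j(a)=\frac{\zeta'(-j,a)+\eta_j\,\zeta(-j,a)}{j!}.
\]
Indeed, $L_0=\log\Gamma-\frac12\log2\pi$, and $L_j'=L_{j-1}$ follows from $\partial_a\zeta(z,a)=-z\,\zeta(z+1,a)$. Finally, $\zeta(-j,a)$ is a polynomial in $a$.
\end{proof}

Let us now pass to heights. Let $W$ be the Weyl group of a root system with positive roots $\mathcal R^+$. Let $\Lambda\subset V$ be the coweight lattice, and let $\operatorname{covol}\Lambda$ be its covolume in its real span. The roots are primitive linear forms on $\Lambda$. On the projective space $\PP(\Lambda)\cong\PP^{n-1}_{\mathbb Z}$ consider
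\[
\mathcal L=-K_{\PP(\Lambda)}-\frac{2\kappa}{h}\sum_{a\in\mathcal R^+}\operatorname{div}(a)\cong\mathcal O(ns).
\]
A metric on $\mathcal L$ is given by a function $\varphi$ on $V\setminus\{0\}$ with $\varphi(tx)=\varphi(x)+ns\log|t|^2$. It defines the measure $e^{-\varphi}\prod|a(x)|^{-4\kappa/h}$ times Lebesgue measure in a standard affine chart of $\PP(\Lambda)$. For $\kappa\neq1$ take the K\"ahler--Einstein metric for which this measure has mass one, and put
\[
\hat h(\kappa)=\frac{\overline{\mathcal L}^{\,n}}{n\,\mathcal L_{\C}^{\,n-1}} .
\]
For $\kappa<1$ this is the normalized canonical height of the log anticanonical bundle. For $\kappa>1$ the normalized canonical height of the log canonical bundle is $-\hat h(\kappa)$.

\begin{theorem}\label{height}
For $0\leq\kappa<h/h'$, $\kappa\neq1$, we have
\[
\hat h(\kappa)=\frac12D_W(\kappa)+\frac{n(1-\kappa)}{2}(\eta_n-1)+\frac12\log\frac{\pi^{n-1}}{(n-1)!}-\kappa\Big(\log\operatorname{covol}\Lambda+\frac2h\sum_{a\in\mathcal R^+}\log|a|\Big),
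\]
where $|a|$ is the norm of the root $a$ and $D_W$ is given by Theorem \ref{main}.
\end{theorem}

\begin{proof}
The metric is $\varphi=ns(\log|x|^2+u)+C$. The normalization of the measure gives
\[
C=\log\int e^{-nsu}\prod_{\alpha}|\alpha|^{-4\kappa/h}\theta^{n-1}+\log\frac{\pi^{n-1}}{(n-1)!}-2\log\operatorname{covol}\Lambda-\frac{4\kappa}{h}\sum_{a}\log|a| .
\]
The arithmetic self-intersection of $\mathcal O(1)$ with the Fubini--Study metric is $\frac n2(\eta_n-1)+\log\operatorname{covol}\Lambda$, see \cite{BGS}. Adding $u$ to the potential adds $\frac12E_V$ to this number. Therefore
\[
\hat h=s\Big(\frac n2(\eta_n-1)+\log\operatorname{covol}\Lambda+\frac12E_V\Big)+\frac C2,
\]
which is the required formula.
\end{proof}

\section{Examples in small dimensions}\label{s6}

Let $W$ be the dihedral group with $m\geq3$ mirrors. Then $h=m$, $h'=2$, and $\rho_L=2/m$ for each mirror $L$. Integration by parts in \eqref{Phi} shows that, up to a constant,
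\[
\Phi(\kappa)=\frac1{1-\kappa}\int_\kappa^1\Big(\ell\Big(\frac{1+t}{m}\Big)-\ell\Big(\frac{1-t}{m}\Big)-2\ell\Big(\frac12+\frac tm\Big)-\log|1-t|\Big)dt .
\]
The quotient of this pair by $W$ is a projective line with three weighted points, so rank two is also covered by \cite{AB2}.

Now let $n=3$, and let $N_m$ be the number of points of $\PP(V)$ which lie on exactly $m$ mirrors. Put
\[
\lambda_m(\kappa)=\ell\Big(\frac1m+\frac\kappa h\Big)+\ell\Big(1-\frac1m+\frac\kappa h\Big).
\]
Then \eqref{Phi} becomes
\[
\Phi(\kappa)=(\kappa-1)\int_0^1\Big((3-3\tau+\tau^2)B_V'-\frac32\tau(1-\tau)\lambda_2'-(1-\tau)^2\sum_m\frac{m^2N_m}{h^2}\lambda_m'\Big)d\tau-B_V(\kappa),
\]
where the derivatives are evaluated at $1+(\kappa-1)\tau$. The data for the exceptional groups and for the Weyl groups are as follows.
\[
\begin{array}{c|c|c|c|c}
W&h&\text{exponents}&(N_2,N_3,N_4,N_5)&h/h'\\\hline
A_3&4&1,2,3&(3,4,0,0)&4/3\\
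B_3&6&1,3,5&(6,4,3,0)&3/2\\
H_3&10&1,5,9&(15,10,0,6)&2\\
G_{24}&14&3,5,13&(0,28,21,0)&7/2\\
G_{27}&30&5,11,29&(0,120,45,36)&6
\end{array}
\]
The last two rows are the Klein and Wiman line arrangements.

\begin{remark}
The following numerical check is independent of the proof. The value $D_W''(0)$ can be obtained by expanding \eqref{ding} in eigenfunctions of the Laplacian. For $W=A_3$ this gives a series with Jacobi polynomials,
\[
D_W''(0)=6\sum_{j\geq2}\frac{j+1+(-1)^j+4P_j^{(1,0)}(-1/2)}{(j-1)\,j\,(j+2)(j+3)}=0.705\ldots,
\]
while the formula above gives $\Phi''(0)=0.705\ldots$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB1} R. Andreasson, R. J. Berman, \emph{Sharp bounds on the height of K-semistable Fano varieties I, the toric case}, Compos. Math. 160 (2024).

\bibitem{AB2} R. Andreasson, R. J. Berman, \emph{Canonical heights, periods and the Hurwitz zeta function}, arXiv:2406.19785.

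\bibitem{BBEGZ} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem{Be} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015), 809--904.

\bibitem{dBPV} M. de Borbon, D. Panov, A. P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem{BGS} J.-B. Bost, H. Gillet, C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem{BH} J. H. Bruinier, B. Howard, \emph{Arithmetic volumes of unitary Shimura varieties}, arXiv:2105.11274.

\bibitem{BPS} J. I. Burgos Gil, P. Philippon, M. Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem{CD} G. Chapuy, T. Douvropoulos, \emph{Counting chains in the noncrossing partition lattice via the $W$-Laplacian}, J. Algebra 602 (2022), 381--404.

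\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005), 69--161.

\bibitem{DT} W. Ding, G. Tian, \emph{The generalized Moser--Trudinger inequality}, in: Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992, 57--70.

\bibitem{Du} C. F. Dunkl, \emph{Differential-difference operators and monodromy representations of Hecke algebras}, Pacific J. Math. 159 (1993), 271--298.

\bibitem{FV} M. V. Feigin, A. P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. 212 (2007), 143--162.

\bibitem{GZ} V. Guedj, A. Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, European Mathematical Society, 2017.

\bibitem{KK} C. Kaiser, K. K\"ohler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and heights of flag varieties}, Invent. Math. 147 (2002), 633--669.

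\bibitem{KMS} M. Kato, T. Mano, J. Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA 16 (2020), 110.

\bibitem{Ko} M. Kohno, \emph{Global Analysis in Linear Differential Equations}, Kluwer, 1999.

\bibitem{MR} V. Maillot, D. R\"ossler, \emph{Conjectures sur les d\'eriv\'ees logarithmiques des fonctions $L$ d'Artin aux entiers n\'egatifs}, Math. Res. Lett. 9 (2002), 715--724.

\bibitem{Mc} C. T. McMullen, \emph{The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. 139 (2017), 261--291.

\bibitem{Ok} K. Okubo, \emph{On the Group of Fuchsian Equations}, Seminar Reports of Tokyo Metropolitan University, 1987.

\bibitem{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. 86 (1982), 321--326.

\bibitem{OT} P. Orlik, H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

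\bibitem{ZZ} A. Zamolodchikov, Al. Zamolodchikov, \emph{Conformal bootstrap in Liouville field theory}, Nuclear Phys. B 477 (1996), 577--605.

\end{thebibliography}

\end{document}
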